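\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{org}{Organization of the article}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\setcounter{tocdepth}{1}

\title[Monge-Amp\`ere equations via Ekeland's principle]{Complex Monge-Amp\`ere equations via Ekeland's variational principle}
\author{Claude}
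\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Berman, Boucksom, Guedj and Zeriahi on Monge-Amp\`ere equations with finite energy data in a big cohomology class, including uniqueness and the convergence of maximizing sequences. Ekeland's principle for the uniform distance turns an almost maximizer into a potential that solves the equation up to a small error in total variation, and such approximate solutions pass to the limit. Uniqueness follows from the existence of the right derivative of a convex function of one variable. The only inputs from pluripotential theory are the basic theorems of Bedford and Taylor and integration by parts.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Berman, Boucksom, Guedj and Zeriahi~\cite{BBGZ13} showed that a degenerate complex Monge-Amp\`ere equation on a compact K\"ahler manifold can be solved by maximizing a concave functional, with no appeal to Yau's theorem~\cite{Yau78}. Their method has become a standard tool (see e.g.~\cite{GZ17,DDL23,BLSZ26}).

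Much of the work in that method goes into the semicontinuity of the functional in the weak topology, and uniqueness of the solution is a separate theorem. The aim of this article is to prove the same result without either step. We use the uniform distance, for which the functional is plainly Lipschitz, and we deduce uniqueness from existence.

\subsection{Measures of finite energy}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, of volume $1$. Let $V$ be the largest non-positive $\theta$-psh function; thus $V=0$ when $\theta$ is K\"ahler. Write $E$ for the Aubin-Mabuchi energy, $J$ for Aubin's functional, $\cE^1(X,\theta)$ for the set of $\theta$-psh functions $\f$ with $E(\f)>-\infty$, and $\cT^1(X,\theta)$ for the set of the corresponding currents $T=\theta+dd^c\f$. The non-pluripolar Monge-Amp\`ere measure is denoted by $\MA(\f)=\langle T^n\rangle$. To a probability measure $\mu$ one attaches
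$$
F_\mu(\f):=E(\f)-\int(\f-V)\,d\mu,\qquad E^*(\mu):=\sup_{\cE^1(X,\theta)}F_\mu,
$$
and $\mu$ has \emph{finite energy} if $E^*(\mu)<+\infty$. Full definitions are given in Sections~\ref{sec:prelim} and~\ref{sec:energy}.

The result to be proved is Theorem~A of~\cite{BBGZ13}, in the complete form for big classes given in Theorems~4.1 and~4.7 there.

\begin{thmA}
A probability measure $\mu$ on $X$ has finite energy if and only if $\mu=\langle T_\mu^n\rangle$ for some $T_\mu\in\cT^1(X,\theta)$. When this holds:
\begin{enumerate}
\item[(i)] $T_\mu$ is the only solution in $\cT^1(X,\theta)$, and the only maximizer of $F_\mu$;
\item[(ii)] every $F_\mu$-maximizing sequence in $\cT^1(X,\theta)$ converges weakly to $T_\mu$;
\item[(iii)] $n^{-1}E^*(\mu)\le J(T_\mu)\le nE^*(\mu)$.
\end{enumerate}
\end{thmA}

\subsubsection{Previous results}
Singular solutions were first obtained from Yau's theorem by approximation \cite{Kol98,GZ07,BEGZ10}. The variational proof of~\cite{BBGZ13} begins by showing that $F_\mu$ is coercive. Capacity estimates then give upper semicontinuity, hence a maximizer, when $\mu$ is dominated by the Monge-Amp\`ere capacity. The differentiability theorem of~\cite{BB10} shows that a maximizer is a solution. A general $\mu$ is reached through Cegrell's decomposition~\cite{Ceg98}, which rests on Rainwater's Radon-Nikodym theorem, and a limiting argument. Part (ii) needs a further continuity theorem, proved once the solution is known.

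Lu and Nguyen~\cite{LN15} later found a short proof of the differentiability theorem. In the K\"ahler case one can also avoid Cegrell's decomposition: Boucksom and Jonsson~\cite{BJ23} show that the Monge-Amp\`ere measures of a maximizing sequence converge to $\mu$ in energy, and this can be combined with the theory of the strong topology from~\cite{BBEGZ19}. That route depends on a family of H\"older estimates, obtained by iterating the Cauchy-Schwarz inequality. The supersolution method of \cite{GLZ19,DDL21} starts from solutions of auxiliary Monge-Amp\`ere equations.

The proofs of uniqueness that we know are of two kinds. Those going back to B\l ocki \cite{Blo03,GZ07} use the Cauchy-Schwarz iteration. Those of Dinew~\cite{Din09} and his successors \cite{BEGZ10,LN22}, which cover all currents of full mass, use the inequality for mixed Monge-Amp\`ere measures.

\subsubsection{Almost maximizers}
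Our existence proof rests on the following statement, in which $\|\cdot\|$ is the total variation norm.

\begin{thmB}
Let $\mu$ have finite energy, let $\e>0$, and let $\f$ be a $\theta$-psh function with minimal singularities such that $F_\mu(\f)\ge E^*(\mu)-\e^2$. Then there is a $\theta$-psh function $\p$ with
$$
\f-\e\le\p\le\f+\e\qquad\text{and}\qquad\|\MA(\p)-\mu\|\le\e.
$$
\end{thmB}

This is Ekeland's principle~\cite{Eke74} for the uniform norm, whose dual is the total variation norm. Convergence of the measures in total variation is strong enough to pass to an $L^1$ limit of the potentials, because a maximum of subsolutions is a subsolution. So every cluster point of a maximizing sequence solves the equation. This one statement contains existence, the Euler-Lagrange equation and, given uniqueness, part (ii). No coercivity, weak semicontinuity, capacity estimate or decomposition of $\mu$ is needed.

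\subsubsection{Uniqueness}
We show that \emph{any} finite energy solution $\f$ satisfies
$$
\frac{d}{dt}\Big|_{t=0^+}E^*\big((1-t)\mu+t\nu\big)=\int(\f-V)\,d(\mu-\nu)
$$
for every $\nu$ of finite energy. This determines $\f$ up to a constant. Berman~\cite{Ber13} obtained such a formula as a consequence of Theorem~A. We derive it in a few lines from existence alone, using the classical quasi-symmetry of the $J$-functional. The mechanism is familiar in real Monge-Amp\`ere theory, where a similar quasi-symmetry (the engulfing property) gives $C^{1,\alpha}$ regularity of convex functions~\cite{FM04}.

To our knowledge Theorem~B and this proof of uniqueness are new. The underlying idea of perturbing an almost maximizer goes back to Bishop-Phelps and Br\o ndsted-Rockafellar~\cite{BR65}; we recall meeting the latter result in Berman's work on large deviations, as a way to approximate measures in energy. The remaining lemmas are known. We credit them where they appear and prove them all, so that the argument depends only on the foundational facts stated in \S\ref{sec:qpsh} and \S\ref{sec:BT}.

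\subsection{Non-pluripolar measures}
The method also solves $\MA(\f)=\mu$ for every non-pluripolar probability measure $\mu$, which is the existence theorem of \cite{GZ07,BEGZ10}. See Corollary~\ref{cor:np}. The applications to K\"ahler-Einstein and balanced metrics in~\cite{BBGZ13} are not discussed here.

\begin{org}\leavevmode
\begin{itemize}
\item Section~\ref{sec:prelim} states the results that we quote and treats envelopes.
\item Section~\ref{sec:energy} proves the quasi-symmetry of $J$ and the easy half of Theorem~A.
\item Section~\ref{sec:almost} proves Theorem~B and the stability of approximate solutions.
\item Section~\ref{sec:sol} completes the proof of Theorem~A.
\end{itemize}
\end{org}

\section{Preliminaries on big classes}\label{sec:prelim}

\subsection{Quasi-psh functions}\label{sec:qpsh}
The set $\PSH(X,\theta)$ of $\theta$-psh functions carries the $L^1$ topology, and we write $\theta_\f:=\theta+dd^c\f$. We use the following standard facts (see~\cite{GZ17}). An inequality between $\theta$-psh functions that holds almost everywhere holds everywhere. The set $\{\f\in\PSH(X,\theta):\sup_X\f=0\}$ is compact. If $\f_j\to\f$ in $\PSH(X,\theta)$, the usc regularizations $(\sup_{l\ge j}\f_l)^*$ are $\theta$-psh and decrease to $\f$.

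By the definition of $V$, a $\theta$-psh function $\f\le0$ satisfies $\f\le V$. Since the class is big, $V$ is locally bounded on a dense Zariski open set $\Omega$, the ample locus. Set $\|f\|_\infty:=\sup_\Omega|f|$, and let
$$
\cP:=\{\f\in\PSH(X,\theta):\ \|\f-V\|_\infty<+\infty\}
$$
be the convex set of functions with \emph{minimal singularities}. It is complete for the distance $\|\f-\p\|_\infty$. Indeed, if $\|\f_{j+1}-\f_j\|_\infty\le2^{-j}$, then $\f_j+2^{1-j}$ decreases to a $\theta$-psh function, which is the uniform limit of the $\f_j$ on $\Omega$.

Every $\f\in\PSH(X,\theta)$ is the decreasing limit of its truncations
$$
\f^{[k]}:=\max(\f,V-k)\in\cP.
$$

\subsection{Monge-Amp\`ere measures}\label{sec:BT}
We quote three local results of Bedford and Taylor. In them all functions are locally bounded and psh on an open set $U\subset\C^n$.
\begin{enumerate}
\item[(BT1)] The measure $(dd^cu)^n$ puts no mass on pluripolar sets. It is weakly continuous along sequences that decrease, increase almost everywhere, or converge uniformly. If $u_j\downarrow u$ and $v_j\downarrow v$, then $v_j(dd^cu_j)^n\to v(dd^cu)^n$ weakly~\cite{BT82}.
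\item[(BT2)] The measures $(dd^c\max(u,v))^n$ and $(dd^cu)^n$ agree on $\{u>v\}$ \cite[\S4]{BT87}.
\item[(BT3)] For each ball $B\Subset U$ there is a psh function $\tilde u\ge u$ with $\tilde u=u$ on $U\setminus B$ and $(dd^c\tilde u)^n=0$ on $B$ \cite[Proposition~9.1]{BT82}.
\end{enumerate}
Applying (BT2) to $\max(u+\e,v)$ on the disjoint sets $\{u\ge v\}$ and $\{u+\e<v\}$, and letting $\e\downarrow0$, gives Demailly's inequality
\begin{equation}\label{eq:max}
(dd^c\max(u,v))^n\ge\one_{\{u\ge v\}}(dd^cu)^n+\one_{\{u<v\}}(dd^cv)^n.
\end{equation}

For $\f_1,\dots,\f_n\in\cP$ the product $\theta_{\f_1}\wedge\dots\wedge\theta_{\f_n}$ is defined on $\Omega$, and we extend it by zero. From now on all integrals are taken over $\Omega$. The one global result that we quote is Stokes' formula in this setting \cite[Theorems~1.14 and~1.16]{BEGZ10}. It says that all these products have the same mass, namely the volume $1$ of the class, and that
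\begin{equation}\label{eq:ibp}
\int f\,dd^cg\wedge\Theta=\int g\,dd^cf\wedge\Theta,\qquad\int f\,dd^cf\wedge\Theta\le0
\end{equation}
whenever $f,g$ are differences of elements of $\cP$ and $\Theta=\theta_{\f_1}\wedge\dots\wedge\theta_{\f_{n-1}}$.

Put $\MA(\f):=\theta_\f^n$ for $\f\in\cP$. For an arbitrary $\f\in\PSH(X,\theta)$, the measures $\one_{\{\f>V-k\}}\MA(\f^{[k]})$ increase with $k$ by (BT2), and $\MA(\f)=\langle\theta_\f^n\rangle$ is by definition their limit. It is non-pluripolar, has mass at most $1$, and satisfies
\begin{equation}\label{eq:local}
\MA(\f)=\MA(\f^{[k]})\quad\text{on }\{\f>V-k\}.
\end{equation}

\subsection{Envelopes}
Let $f:X\to[-\infty,+\infty)$ be usc, with $f\ge V-C$ for some constant $C$, and set
$$
P(f):=\sup\{\f\in\PSH(X,\theta):\ \f\le f\}.
$$
The usc regularization of $P(f)$ is $\theta$-psh and still lies below $f$. Hence it equals $P(f)$, and $P(f)\in\cP$. The following orthogonality property and its corollary are classical (compare \cite{BT82,BB10,DDL23}).

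\begin{lem}\label{lem:orth}
Let $f=h$ or $f=\p+h$, where $h\in C^0(X)$ and $\p\in\cP$. Then $\MA(P(f))$ is carried by $\{P(f)=f\}$.
\end{lem}

\begin{proof}
Suppose that $f$ is continuous, and let $x\in\Omega$ satisfy $P(f)(x)<f(x)$. Write $\theta=dd^c\rho$ near $x$. There are a constant $c$ and a small ball $B$ around $x$ such that $u:=\rho+P(f)<c<\rho+f$ near $\overline B$. The function $\tilde u$ of (BT3) is at most $c$ on $B$, by the maximum principle. So $\tilde u-\rho$, extended by $P(f)$, is a $\theta$-psh function between $P(f)$ and $f$. It therefore equals $P(f)$, and $\MA(P(f))=0$ on $B$.

If $f=\p+h$, choose continuous functions $f_j\downarrow f$. The $P(f_j)$ decrease to a $\theta$-psh function between $P(f)$ and $f$, that is, to $P(f)$. The first case gives
$$
(P(f_j)-\p-h)\,\MA(P(f_j))=(f_j-f)\,\MA(P(f_j))\ge0
$$
on $\Omega$. By (BT1) we obtain $(P(f)-f)\,\MA(P(f))\ge0$, and we conclude since $P(f)\le f$.
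\end{proof}

\begin{cor}\label{cor:V}
If $\omega\ge\theta$ is a K\"ahler form, then $\MA(V)\le\omega^n$.
\end{cor}

\begin{proof}
As $V=P(0)$, we have $\MA(V)\le\one_{\{V=0\}}(\omega+dd^cV)^n$ on $\Omega$. By (\ref{eq:max}) this is at most $(\omega+dd^c\max(V,0))^n=\omega^n$.
\end{proof}

\section{Energy functionals}\label{sec:energy}

The results of this section are contained in \cite[\S2]{BEGZ10} and \cite[\S\S2--4]{BBGZ13}.

\subsection{Potentials with minimal singularities}
For $\f,\p\in\cP$ one sets
$$
E(\f):=\frac1{n+1}\sum_{j=0}^n\int(\f-V)\,\theta_\f^j\wedge\theta_V^{n-j}
$$
and
\begin{equation}\label{eq:J}
J_\p(\f):=E(\p)-E(\f)+\int(\f-\p)\,\MA(\p).
\end{equation}
Aubin's functional is $J:=J_V$. Note that $E(V)=0$ and $E(\f+c)=E(\f)+c$.

\begin{lem}\label{lem:E}
On $\cP$ the functional $E$ is non-decreasing and $1$-Lipschitz, and
\begin{equation}\label{eq:qs}
0\le J_\p(\f)\le nJ_\f(\p).
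\end{equation}
\end{lem}

\begin{proof}
Let $f:=\f-\p$, $\f_t:=\p+tf$ and $b_j:=\int f\,\theta_{\f_t}^j\wedge\theta_V^{n-j}$. By (\ref{eq:ibp}),
$$
\frac{d}{dt}E(\f_t)=\frac1{n+1}\Big(\sum_{j=0}^nb_j+\sum_{j=1}^nj(b_j-b_{j-1})\Big)=b_n=\int f\,\MA(\f_t).
$$
Expand $\MA(\f_t)$ and integrate over $[0,1]$. This shows that $E(\f)-E(\p)$ is the arithmetic mean $\bar a$ of the numbers
$$
a_j:=\int f\,\theta_\f^j\wedge\theta_\p^{n-j},\qquad0\le j\le n,
$$
which gives the first two assertions. We have $a_0\ge\dots\ge a_n$ by (\ref{eq:ibp}), hence
$$
0\le a_0-\bar a\le\tfrac n{n+1}(a_0-a_n)\le n(\bar a-a_n).
$$
This is (\ref{eq:qs}), because $J_\p(\f)=a_0-\bar a$ and $J_\f(\p)=\bar a-a_n$.
\end{proof}

\subsection{Potentials of finite energy}
The energy of $\f\in\PSH(X,\theta)$ is
$$
E(\f):=\inf\{E(\p):\p\in\cP,\ \p\ge\f\}=\lim_{k\to\infty}E(\f^{[k]}).
$$
The two expressions agree since each such $\p$ lies above $\f^{[k]}$ for large $k$. We write $\cE^1=\cE^1(X,\theta):=\{E>-\infty\}$.

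\begin{lem}\label{lem:trunc}
Let $\f\le0$ be $\theta$-psh.
\begin{enumerate}
\item[(i)] If $\MA(\f)$ has mass $1$, then $\int(\f^{[k]}-V)\,\MA(\f^{[k]})=\int(\f^{[k]}-V)\,\MA(\f)$.
\item[(ii)] If $\f\in\cE^1$, then $\MA(\f)$ has mass $1$, $\f-V\in L^1(\MA(\f))$, and
$$
k\,\|\MA(\f^{[k]})-\MA(\f)\|\to0.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_k:=\Omega\cap\{\f\le V-k\}$, so that $\f^{[k]}-V=-k$ on $Z_k$. In (i) the two probability measures agree outside $Z_k$ by (\ref{eq:local}). They thus give $Z_k$ the same mass, and the identity follows.

In (ii), all the terms in the sum defining $E(\f^{[k]})$ are non-positive, so
$$
k\,\MA(\f^{[k]})(Z_k)\le\int(V-\f^{[k]})\,\MA(\f^{[k]})\le-(n+1)E(\f).
$$
Thus $\MA(\f^{[k]})(Z_k)\to0$, and $\MA(\f)$ has mass $1$ by (\ref{eq:local}). The same bound, (i) and monotone convergence give the integrability of $\f-V$. It implies in turn that $k\|\MA(\f^{[k]})-\MA(\f)\|\le2k\,\MA(\f)(Z_k)\to0$.
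\end{proof}

\begin{prop}\label{prop:qs}
If $\f,\p\in\cE^1$, then $\f-V\in L^1(\MA(\p))$, so that (\ref{eq:J}) defines a real number $J_\p(\f)$. The inequalities (\ref{eq:qs}) remain valid.
\end{prop}

\begin{proof}
After subtracting constants, $\f,\p\le0$. Then $|\f^{[k]}-\p^{[k]}|\le k$, and Lemma~\ref{lem:trunc}(ii) gives
$$
0\le J_{\p^{[k]}}(\f^{[k]})=E(\p)-E(\f)+\int(\f^{[k]}-V)\,\MA(\p)-\int(\p^{[k]}-V)\,\MA(\p)+o(1).
$$
The last integral has a finite limit, so the one before it is bounded below. By monotone convergence $\f-V\in L^1(\MA(\p))$ and $J_{\p^{[k]}}(\f^{[k]})\to J_\p(\f)$. The same holds with $\f$ and $\p$ exchanged, and (\ref{eq:qs}) passes to the limit.
\end{proof}

\subsection{The energy of a measure}
Let $\mu$ be a probability measure on $X$. The functional $F_\mu$ of the introduction maps $\cE^1$ to $(-\infty,+\infty]$, and monotone convergence gives
\begin{equation}\label{eq:Ftrunc}
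F_\mu(\f^{[k]})\to F_\mu(\f)\qquad(\f\in\cE^1).
\end{equation}
On $\cP$ it is finite and $2$-Lipschitz. If $\mu$ has finite energy, then $\mu(\Omega)=1$, because $F_\mu(V+c)=c\,(1-\mu(\Omega))$. In that case $F_\mu$ is unchanged by adding constants, and is a real-valued function on $\cT^1(X,\theta)=\cE^1/\R$.

\begin{cor}\label{cor:easy}
Let $\f\in\cE^1$ and $\mu=\MA(\f)$. Then $\mu$ has finite energy, $\f$ maximizes $F_\mu$, and
\begin{equation}\label{eq:gap}
E^*(\mu)-F_\mu(\p)=J_\f(\p)\qquad\text{for all }\p\in\cE^1.
\end{equation}
Moreover $n^{-1}E^*(\mu)\le J(\f)\le nE^*(\mu)$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:qs}, $F_\mu$ is finite on $\cE^1$ and $F_\mu(\f)-F_\mu(\p)=J_\f(\p)\ge0$. This proves the first part. Taking $\p=V$ gives $E^*(\mu)=J_\f(V)$, and (\ref{eq:qs}) compares this number with $J_V(\f)$.
\end{proof}

\section{Approximate solutions}\label{sec:almost}

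\subsection{Ekeland's principle}
We recall the principle~\cite{Eke74} together with its usual proof.

\begin{lem}\label{lem:eke}
Let $F$ be a continuous function, bounded above, on a complete metric space $(M,d)$. For all $x_0\in M$ and $\e>0$ there is $y\in M$ such that $\e\,d(x_0,y)\le\sup F-F(x_0)$ and
$$
F(z)\le F(y)+\e\,d(y,z)\qquad\text{for all }z\in M.
$$
\end{lem}

\begin{proof}
The set $S(x):=\{z:F(z)\ge F(x)+\e\,d(x,z)\}$ is closed and contains $x$, and $z\in S(x)$ implies $S(z)\subset S(x)$. Choose inductively $x_{j+1}\in S(x_j)$ with $F(x_{j+1})\ge\sup_{S(x_j)}F-2^{-j}$. Then $\e\,d(x_{j+1},z)\le2^{-j}$ for $z\in S(x_{j+1})$, so the nested sets $S(x_j)$ meet in a single point $y$. We have $y\in S(x_0)$ and $S(y)=\{y\}$, which give the two assertions.
\end{proof}

\subsection{The approximate Euler-Lagrange equation}
The variation $P(\p+th)$ used below comes from \cite{BB10,BBGZ13}, and the estimate of its energy is that of~\cite{LN15}.

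\begin{lem}\label{lem:EL}
Let $\mu$ be a probability measure with $\mu(\Omega)=1$. Suppose that $\p\in\cP$ satisfies
$$
F_\mu(\chi)\le F_\mu(\p)+\e\|\chi-\p\|_\infty\qquad\text{for all }\chi\in\cP.
$$
Then $\|\MA(\p)-\mu\|\le\e$.
\end{lem}

\begin{proof}
Let $h$ be continuous with compact support in $\Omega$ and $|h|\le1$. For $t>0$ set $\p_t:=P(\p+th)$. Then $\p-t\le\p_t\le\p+th$, and so $\|\p_t-\p\|_\infty\le t$. The inequality $J_{\p_t}(\p)\ge0$ and Lemma~\ref{lem:orth} give
$$
E(\p_t)-E(\p)\ge\int(\p_t-\p)\,\MA(\p_t)=t\int h\,\MA(\p_t).
$$
Since $\int(\p_t-\p)\,d\mu\le t\int h\,d\mu$, we obtain
$$
t\int h\,\MA(\p_t)-t\int h\,d\mu\le F_\mu(\p_t)-F_\mu(\p)\le\e t.
$$
Divide by $t$ and let $t\to0$. As $\p_t\to\p$ uniformly, (BT1) yields $\int h\,\MA(\p)-\int h\,d\mu\le\e$. Both measures are carried by $\Omega$, so the supremum of the left-hand side over $h$ is $\|\MA(\p)-\mu\|$.
\end{proof}

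\begin{proof}[Proof of Theorem B]
Apply Lemma~\ref{lem:eke} to $F_\mu$ on $\cP$, with $x_0=\f$. The resulting point $\p$ satisfies $\e\|\p-\f\|_\infty\le\e^2$ and the hypothesis of Lemma~\ref{lem:EL}.
\end{proof}

\subsection{Passing to the limit}
The next lemma is a form of a standard argument with subsolutions; compare \cite[Corollary~2.21]{BEGZ10} and \cite[\S2]{DDL21}.

\begin{lem}\label{lem:limit}
Let $\f_j\in\cP$ converge in $L^1$ to $\f\in\PSH(X,\theta)$, and let $\mu$ be a probability measure with $\|\MA(\f_j)-\mu\|\to0$. Then $\MA(\f)=\mu$.
\end{lem}

\begin{proof}
The measure $\mu$ is non-pluripolar, since each $\MA(\f_j)$ is. After passing to a subsequence, the positive measures
$$
\rho_j:=\sum_{l\ge j}|\MA(\f_l)-\mu|
$$
are finite and their masses tend to $0$. All the measures in this proof are carried by $\Omega$.

For $l\ge j$ we have $\MA(\f_l)\ge\mu-\rho_j$. By (\ref{eq:max}) the same lower bound holds for $\max(\f_j,\dots,\f_m)$. These maxima increase almost everywhere to $\p_j:=(\sup_{l\ge j}\f_l)^*\in\cP$ as $m\to\infty$. Hence $\MA(\p_j)\ge\mu-\rho_j$ by (BT1).

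Fix $k$ and let $A_k:=\{\f>V-k\}$. Since $\p_j\ge\f$, (\ref{eq:local}) gives
$$
\MA(\p_j^{[k]})\ge\one_{A_k}\MA(\p_j)\ge\one_{A_k}\mu-\rho_j.
$$
Now $\p_j^{[k]}\downarrow\f^{[k]}$ as $j\to\infty$, so $\MA(\f^{[k]})\ge\one_{A_k}\mu$ by (BT1). By (\ref{eq:local}) again, $\MA(\f)\ge\one_{A_k}\mu$. The sets $A_k$ increase to the complement of a pluripolar set, whence $\MA(\f)\ge\mu$. Equality holds because $\MA(\f)$ has mass at most $1$.
\end{proof}

\section{Solutions of Monge-Amp\`ere equations}\label{sec:sol}

\subsection{Existence}

\begin{thm}\label{thm:exist}
Let $\mu$ have finite energy, and let $\f_j\in\cE^1$ satisfy $\sup_X\f_j=0$ and $F_\mu(\f_j)\to E^*(\mu)$. Then every $L^1$ cluster point $\f$ of $(\f_j)$ belongs to $\cE^1$ and satisfies $\MA(\f)=\mu$. In particular, by compactness, this equation has a solution in $\cE^1$.
\end{thm}

\begin{proof}
We may assume that $\f_j\to\f$. By (\ref{eq:Ftrunc}) we may replace each $\f_j$ by a truncation, keeping both this convergence and the maximizing property. So let $\f_j\in\cP$. Theorem~B provides $\p_j\in\cP$ with
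$$
\|\p_j-\f_j\|_\infty\to0,\qquad\|\MA(\p_j)-\mu\|\to0.
$$
Then $\p_j\to\f$ in $L^1$, and $\MA(\f)=\mu$ by Lemma~\ref{lem:limit}.

It remains to bound the energy. As $\f\le0$ and $\MA(\f)=\mu$ has mass $1$, Lemma~\ref{lem:trunc}(i) says that $J_{\f^{[k]}}(V)=F_\mu(\f^{[k]})$. So $J(\f^{[k]})\le nE^*(\mu)$ by (\ref{eq:qs}). Using $\f^{[k]}-V\ge\f$ and Corollary~\ref{cor:V}, we get
$$
E(\f^{[k]})=\int(\f^{[k]}-V)\,\MA(V)-J(\f^{[k]})\ge\int\f\,\omega^n-nE^*(\mu).
$$
The right-hand side is finite and independent of $k$. Thus $\f\in\cE^1$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:deriv}
Let $\f\in\cE^1$ and $\mu=\MA(\f)$. Let $\nu$ be a probability measure of finite energy, and put $\mu_t:=(1-t)\mu+t\nu$. Then
$$
\lim_{t\to0^+}\frac{E^*(\mu_t)-E^*(\mu)}t=\int(\f-V)\,d(\mu-\nu).
$$
\end{prop}

\begin{proof}
Call the right-hand side $\ell$. Since $F_{\mu_t}=(1-t)F_\mu+tF_\nu$ is affine in $t$, the function $e(t):=E^*(\mu_t)$ is finite and convex on $[0,1]$. For $0<t\le1/2$, Theorem~\ref{thm:exist} gives $\f_t\in\cE^1$ with $\MA(\f_t)=\mu_t$. Apply Corollary~\ref{cor:easy} to $\f_t$ and to $\f$. On the one hand,
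$$
J_{\f_t}(\f)=e(t)-F_{\mu_t}(\f)=e(t)-e(0)-t\ell.
$$
On the other hand, as $F_\mu=2F_{\mu_t}-F_{\mu_{2t}}$ and $F_{\mu_t}(\f_t)=e(t)$,
$$
J_\f(\f_t)=e(0)-F_\mu(\f_t)\le e(0)-2e(t)+e(2t).
$$
In terms of the slope $s(t):=(e(t)-e(0))/t$, the inequalities $0\le J_{\f_t}(\f)\le nJ_\f(\f_t)$ of Proposition~\ref{prop:qs} therefore give
$$
0\le s(t)-\ell\le2n\,\big(s(2t)-s(t)\big).
$$
The function $s$ is non-decreasing by convexity, and bounded below by $\ell$. So it has a finite limit as $t\to0^+$. The right-hand side then tends to $0$, and $s(t)\to\ell$.
\end{proof}

\begin{cor}\label{cor:unique}
If $\f,\p\in\cE^1$ and $\MA(\f)=\MA(\p)$, then $\f=\p+c$ for a constant $c$.
\end{cor}

\begin{proof}
Let $\mu$ be the common measure, and let $\nu$ be any smooth positive volume form of mass $1$. For $\chi\in\cE^1$ with $\sup_X\chi=0$ we have $F_\nu(\chi)\le-\int\chi\,d\nu$, which is bounded by compactness. Thus $\nu$ has finite energy. The limit in Proposition~\ref{prop:deriv} depends only on $\mu$ and $\nu$, so
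$$
\int(\f-\p)\,d\nu=\int(\f-\p)\,d\mu=:c.
$$
As $\nu$ is arbitrary, $\f=\p+c$ almost everywhere, hence everywhere.
\end{proof}

\subsection{Proof of Theorem A}
If $\mu=\langle T^n\rangle$ with $T\in\cT^1(X,\theta)$, Corollary~\ref{cor:easy} shows that $\mu$ has finite energy, that $T$ maximizes $F_\mu$, and that (iii) holds. Conversely, if $\mu$ has finite energy, a solution $T_\mu\in\cT^1(X,\theta)$ exists by Theorem~\ref{thm:exist}. It is unique by Corollary~\ref{cor:unique}.

The sup-normalized potentials of a maximizing sequence lie in a compact set. By Theorem~\ref{thm:exist} and uniqueness, their only cluster point is the normalized potential of $T_\mu$. This proves (ii). Applied to a constant sequence, (ii) shows that $T_\mu$ is the only maximizer, which completes (i).\qed

\subsection{Non-pluripolar measures}
We end with the existence theorem of \cite{GZ07,BEGZ10}, which is Corollary~4.9 of~\cite{BBGZ13}. Here $F_\mu$ may be unbounded above, but it grows sublinearly on $\cP$, and this is enough.

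\begin{cor}\label{cor:np}
Every non-pluripolar probability measure $\mu$ on $X$ equals $\MA(\f)$ for some $\f\in\PSH(X,\theta)$.
\end{cor}

\begin{proof}
We first check the well-known fact that
$$
m(t):=\sup\big\{\mu\{\f<V-t\}:\ \f\in\PSH(X,\theta),\ \textstyle\sup_X\f=0\big\}
$$
tends to $0$ as $t\to+\infty$. Otherwise there are $c>0$ and normalized $\f_j$ with $\mu\{\f_j<V-4^j\}\ge c$ for all $j\ge1$. The $\theta$-psh functions $2^{-N}V+\sum_{j=1}^N2^{-j}\f_j$ are bounded in $L^1$ and decrease with $N$, so their limit $u$ is $\theta$-psh. As $u-V\le2^{-j}(\f_j-V)$ on $\Omega$, we have $\mu\{u<V-2^j\}\ge c$ for all $j$. Then $\mu\{u=-\infty\}\ge c$, a contradiction.

For $\f\in\cP$, the function $g:=V-\f+\sup_X\f$ satisfies $0\le g\le2\|\f-V\|_\infty$ on $\Omega$. Since $\mu(\Omega)=1$, for every $t>0$ we get
$$
F_\mu(\f)=F_\mu(\f-\textstyle\sup_X\f)\le\displaystyle\int g\,d\mu\le t+2m(t)\|\f-V\|_\infty.
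$$
So $\f\mapsto F_\mu(\f)-\e\|\f-V\|_\infty$ is bounded above on $\cP$ for each $\e>0$. Lemma~\ref{lem:eke}, applied to this function, gives $\p_\e\in\cP$ satisfying the hypothesis of Lemma~\ref{lem:EL} with $2\e$ in place of $\e$. Hence $\|\MA(\p_\e)-\mu\|\le2\e$. By Lemma~\ref{lem:limit}, any cluster point of $\p_\e-\sup_X\p_\e$ as $\e\to0$ is a solution.
\end{proof}

\end{document}
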